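\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\BM}{{\operatorname{BM}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pro}{\operatorname{pr}}
\newcommand{\qrat}{\operatorname{rat}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}

\begin{document}

\title[Short Proofs of the Gysin Restriction Formulae]
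{Short Proofs of the Gysin Restriction Formulae for
Characteristic Classes of Singular Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of Banagl's Gysin formulae for the
Goresky-MacPherson $L$-class and for the intersection Hirzebruch class.
After multiplication by a Euclidean space, the tube of any normally
nonsingular inclusion becomes the tube of the graph of a map to a smooth
manifold. The formula for the $L$-class thus follows from the product
formula and from invariance under open embeddings, which we prove by a
method of Gromov. The Hodge-theoretic formula is reduced to computing a
stalk of the nearby cycle complex on a universal cover.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

We give simpler proofs of the two main theorems of Banagl's paper
\cite{banagl}, which compute the Gysin restriction of the topological and
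of the Hodge-theoretic $L$-class of a singular space to a normally
nonsingular subspace.

Thom \cite{thom} saw that the $L$-class of a manifold is determined by the
signatures of the generic fibers of its maps to spheres. Once intersection
homology had supplied a signature for singular spaces, this description
became a definition: it gives the classes $L_*(X)\in H_*(X;\rat)$ of
Goresky and MacPherson \cite{gmih1}, extended to Witt spaces by Siegel
\cite{siegel}. The definition sees only subspaces with trivial normal
bundle. The first theorem of \cite{banagl} accounts for all other normal
bundles. It is stated there for even-dimensional spaces, and is our
Theorem \ref{thm.lgysin}:

\begin{thm*}
Suppose that $X$ and $Y$ are closed oriented piecewise-linear (PL) Witt
spaces and that $g:Y\hookrightarrow X$ is an oriented normally nonsingular
inclusion of even codimension, with topological normal bundle $\nu$. Then
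\[ g^! L_*(X) = L^*(\nu)\cap L_*(Y). \]
\end{thm*}

Banagl first proves a formula in Witt bordism, using block bundles and mock
bundles. He compares Thom classes in several cobordism theories, transports
the formula to symmetric $L$-homology by a map of ring spectra, and then
rationalizes. The $KO$-theoretic version in \cite{banaglko} builds on these
results. Albin, Banagl and Piazza \cite{abp} obtain an analytic version for
smoothly stratified tubes by means of Kasparov products of signature
operators. These methods yield more than the rational formula, and we do not
recover their additional information.

Our proof stays in ordinary homology. Let $E$ be the total space of $\nu$.
Choose a closed smooth manifold $M$ and a map $f:Y\to M$ with
$f^*TM\cong\nu\oplus\real^k$. Then there are open embeddings
\[ X\times S^k \hookleftarrow E\times\real^k \hookrightarrow Y\times M, \]
the second one onto a neighborhood of the graph of $f$. The classes
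$L_*(X)\times[S^k]$ and $L_*(Y)\times L_*(M)$ are the $L$-classes of the two
outer spaces, so they have the same restriction to the middle one. Under the
Thom isomorphism, this equality is the theorem.

For PL open embeddings, the locality used here is immediate from Thom's
definition. The tube of a normally nonsingular inclusion, however, is only
embedded topologically, and in codimension zero the theorem asserts the
topological invariance of $L$-classes, due to Novikov \cite{novikovtop} for
manifolds and to Cappell, Shaneson and Weinberger \cite{csw} for singular
spaces. We therefore prove locality for topological open embeddings in
Section \ref{sec.open}. That proof is Gromov's proof of Novikov's theorem
\cite{gromov}, carried over to intersection homology, and we claim no
originality for it. The identification of a neighborhood of a graph with a
pulled back tangent bundle comes from Milnor's theory of microbundles
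\cite{milnor}. Realizing bundles as tangent bundles is a classical way of
passing from $L$-classes of manifolds to those of bundles; see the
introduction of \cite{rw}. We have not found these two devices applied to
the Gysin formula before.

The second theorem of \cite{banagl} concerns the intersection Hirzebruch
class $IT_{y*}$ of Brasselet, Sch\"urmann and Yokura \cite{bsy}. It is
proved there for compact varieties and $y=1$. Our Theorem
\ref{thm.itgysin} includes the following statement:

\begin{thm*}
Suppose that $g:Y\hookrightarrow X$ is an upwardly normally nonsingular
embedding of pure-dimensional complex algebraic varieties, with algebraic
normal bundle $N$ and topological normal bundle $\nu$. Then
$g^! IT_{y*}(X)=T^*_y(N)\cap IT_{y*}(Y)$. In particular,
\[ g^! IT_{1*}(X)=L^*(N)\cap IT_{1*}(Y)=L^*(\nu)\cap IT_{1*}(Y). \]
\end{thm*}

Here we keep Banagl's outline, which combines Verdier's deformation to the
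normal bundle with two general theorems of Sch\"urmann. The work lies in
showing that the nearby cycles of the intersection Hodge module of the
deformation space form the intersection Hodge module of $N$. In
\cite{banagl}, this involves stratifying a neighborhood of $N$, a
constructibility theorem for nearby cycles, Verdier's restriction property
for specialization, and exactness results for categories of Hodge modules
with a fixed stratification. We replace all of this by one stalk
computation (Proposition \ref{prop.nearby}).

The topological formula is proved in Sections
\ref{sec.lclass}--\ref{sec.nns}. The Hodge-theoretic Sections
\ref{sec.hodge} and \ref{sec.hodgenns} use nothing from them except
property (I1) below.


\section{The $L$-Class of a Witt Space}
\label{sec.lclass}

By a \emph{Witt space} we mean an oriented PL pseudomanifold without
boundary, not necessarily compact, which satisfies Siegel's condition
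\cite{siegel}. Open subsets and products of Witt spaces are Witt spaces.
A closed Witt space $W$ has a signature $\sigma(W)$, which is multiplicative
and vanishes unless $4$ divides $\dim W$. Ordinary (co)homology has rational
coefficients unless others are indicated. Spheres have a base vertex
$\infty$, and $u\in H^i(S^i,\infty)$ is the orientation class.

We recall Thom's construction; see \cite{gmih1}, \cite{siegel} and
\cite[Section 9.4]{friedman}. A proper PL map $f$ from a Witt space to $S^i$
or to $\real$ is simplicial for suitable triangulations. Over an open
top-dimensional simplex $\Delta$ of the target, it is then a projection
$W\times\Delta\to\Delta$, where $W$ is a closed Witt space. We call $W$ a
\emph{generic fiber} of $f$. By Serre's theorem \cite{serre}, if $(X,A)$ is
a compact polyhedral pair of dimension $n$ and $2i>n+1$, then $H^i(X,A)$ is
spanned by the classes $f^*u$ of maps $f:(X,A)\to(S^i,\infty)$.
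The classes $L_i(X)\in H_i(X)$ of closed $n$-dimensional Witt spaces are
characterized by
\begin{align}
\langle f^*u,L_i(X)\rangle &= \sigma(W)
  && (f:X\to S^i \text{ PL},\ 2i>n+1), \label{equ.thom}\\
\langle a\times u,L_{i+k}(X\times S^k)\rangle &= \langle a,L_i(X)\rangle
  && (a\in H^i(X)), \label{equ.stab}
\end{align}
with the convention
$\langle a\times b,x\times y\rangle=\langle a,x\rangle\langle b,y\rangle$.
Thus $L_i(X)=0$ unless $4$ divides $n-i$. For a smooth manifold $M$, the
signature theorem gives $L_*(M)=L^*(TM)\cap[M]$.

The product formula
\begin{equation}\label{equ.product}
L_*(X\times X')=L_*(X)\times L_*(X')
\end{equation}
(see \cite[Prop. 5.16]{woolf}) can be read off from this definition.
After multiplying both factors by large even-dimensional spheres, it
suffices to evaluate on classes $f^*u\times f'^*u$ with $f,f'$ as in
(\ref{equ.thom}). Such a class is pulled back from $u$ by
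$X\times X'\to S^i\times S^{i'}\to S^{i+i'}$, a map with generic fiber
$W\times W'$, and $\sigma(W\times W')=\sigma(W)\sigma(W')$.

For an $n$-dimensional pseudomanifold $V$, let $P_V$ be the middle
perversity intersection complex, indexed so as to be the constant sheaf in
degree $0$ on the top stratum. Its coefficients are real in Section
\ref{sec.open} and rational in the algebraic sections. We use the
following basic properties (\cite[Sections 4 and 5]{gmih2},
\cite[Chapter V]{borel}).
\begin{enumerate}
\item[(I1)] The complex $P_V$ depends only on the topological space $V$.
It is compatible with restriction to open subsets, and
$P_{V\times M}=\pro_V^*P_V$ for a manifold $M$.
\item[(I2)] If $V$ is a Witt space with dualizing complex $\mathbb{D}_V$,
then the pairing given by the orientation on the top stratum extends
uniquely to a pairing $P_V\otimes P_V\to\mathbb{D}_V[-n]$. This pairing is
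symmetric and makes $P_V$ Verdier self-dual.
\end{enumerate}
By uniqueness, the pairing is compatible with orientation preserving
homeomorphisms, with open restriction, and with products by oriented
manifolds.


\section{Behavior of the $L$-Class Under Open Embeddings}
\label{sec.open}

In this section, a \emph{coefficient system} $F$ is a local system of
finite-dimensional real vector spaces with a nondegenerate symmetric form.
For an open or closed subset $A\subset V$, we write $IH^*(A;F)$ for the
hypercohomology of $(P_V\otimes F)|_A$. If $Z$ is a closed Witt space of
dimension $4l$, then $\sigma(Z;F)$ denotes the signature of the
nondegenerate form on $IH^{2l}(Z;F)$.

\subsection{Signatures in Codimension One}

Let $V$ be a Witt space of dimension $4l+1$ with a coefficient system $F$
and a proper continuous function $\rho:V\to\real$. By (I2), there is a
symmetric form
\begin{equation}\label{equ.form}
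IH^{2l}(V;F)\otimes IH^{2l}(V;F)\longrightarrow H_1^\BM(V;\real)
\stackrel{\rho_*}{\longrightarrow}H_1^\BM(\real;\real)=\real,
\end{equation}
which does not depend on the PL structure of $V$. We call a closed Witt
space $Z\subset V$ a \emph{cross-section} for $\rho$ if $V$ is a union of
closed sets $V_-,V_+$ such that $V_-\cap V_+=Z$, the function $\rho$ is
bounded above on $V_-$ and below on $V_+$, and $Z$ has a compatibly oriented
topological bicollar $Z\times\real\subset V$ meeting $V_\pm$ in
$Z\times\real_\pm$. For manifolds, the next lemma goes back to Novikov
\cite{novikov}.

\begin{lemma}\label{lem.novikov}
If $Z$ is a cross-section for $\rho$, then the form (\ref{equ.form}) has
finite rank and signature $\sigma(Z;F)$.
\end{lemma}
\begin{proof}
Truncate $\rho$ and the collar coordinate to functions with values in
$[-1,1]$, and extend the latter by $\pm1$ over $V_\pm$. The two functions
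agree, and take the values $\pm1$, outside a compact set. Hence $\rho$ pulls
the generator of $H^1_c(\real)$ back to the Thom class of the bicollar.
So (\ref{equ.form}) is the pullback, under restriction, of the form on
$H=IH^{2l}(Z;F)$. By the Mayer-Vietoris sequence, the image of this
restriction is $A_-\cap A_+$, where $A_\pm\subset H$ is the image of
$IH^{2l}(V_\pm;F)$.

The collar and Verdier duality identify $IH^{2l}(V_\pm;F)$ with the dual of
$IH^{2l+1}_c(V_\pm-Z;F)$. Restriction to $Z$ then becomes, up to sign, the
transpose of the map $\delta$ in the exact sequence
\[ IH^{2l}_c(V_\pm;F)\longrightarrow H
   \stackrel{\delta}{\longrightarrow} IH^{2l+1}_c(V_\pm-Z;F). \]
Therefore $A_\pm^\perp=\ker\delta\subset A_\pm$, and the form vanishes on
each of $A_-^\perp$ and $A_+^\perp$. Their sum $K$ has signature zero,
because $(a,b)\mapsto(a,-b)$ reverses the sign of the form pulled back to
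$A_-^\perp\oplus A_+^\perp$. For any subspace $K$ of a nondegenerate space
$H$, one has $\sigma(H)=\sigma(K)+\sigma(K^\perp)$, as one sees by passing
to $R^\perp/R$ with $R=K\cap K^\perp$. Here $K^\perp=A_-\cap A_+$, which
thus has signature $\sigma(H)$.
\end{proof}

\subsection{Locality}

Gromov's idea is to reach higher codimensions from Lemma \ref{lem.novikov}
by means of the following hypersurfaces.

\begin{lemma}\label{lem.test}
For every $r\geq1$ there exist a closed connected oriented PL manifold $B$
of dimension $4r$, an orientation preserving open PL embedding
$B\times\real\hookrightarrow\real^{4r+1}$, and a coefficient system $F$ on
$B$ with $\sigma(B;F)\neq0$.
\end{lemma}
\begin{proof}
There is a closed connected oriented surface $\Sigma$ with a symplectic
local system $F_1$ such that the symmetric form on $H^1(\Sigma;F_1)$ has
signature $\sigma_1\neq0$. For example, take the fiberwise first cohomology
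of a surface bundle with nonzero signature (\cite{atiyah}, \cite{meyer}).
Put $B=\Sigma^{2r}$ and $F=F_1^{\boxtimes 2r}$. The K\"unneth theorem gives
$\sigma(B;F)=\pm\sigma_1^{2r}$. Starting from a bicollar
$\Sigma\times\real\subset\real^3$, one obtains inductively open embeddings
$\Sigma^j\times\real\subset\Sigma^{j-1}\times\real^3\subset\real^{2j+1}$.
\end{proof}

For an open set $U\subset X$, we denote the restriction
$H_*(X)\to H^\BM_*(U)=\Hom(H^*_c(U),\rat)$ by $x\mapsto x|_U$.

\begin{prop}\label{prop.local}
Let $X,X'$ be closed $n$-dimensional Witt spaces. Any orientation preserving
homeomorphism between open sets $U\subset X$ and $U'\subset X'$ carries
$L_*(X)|_U$ to $L_*(X')|_{U'}$.
\end{prop}
\begin{proof}
We shall express $L_i(X)|_U$, where $4$ divides $n-i$, in terms of the
oriented topological space $U$ alone. By (\ref{equ.stab}), we may multiply
all spaces by a sphere and assume that $i=4r+1\geq5$ and $2i>n+1$.
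Call a map or a homotopy from $U$ to $S^i$ \emph{admissible} if it has the
value $\infty$ outside a compact subset of $U$. By Serre's theorem, the
classes $f^*u$ of admissible maps span $H^i_c(U)$. Simplicial approximation
on $X$ shows that an admissible map is admissibly homotopic to admissible PL
maps arbitrarily close to it.

Fix $B\times\real\subset S^i-\{\infty\}$ and $F$ as in Lemma \ref{lem.test}.
An admissible map $f$ restricts to a proper map from
$V_f=f^{-1}(B\times\real)$ to $B\times\real$. Let $\rho_f$ be its second
coordinate, and let $F_f$ be the pullback of $F$ under its first coordinate.
Let $s(f)$ be the signature of the form (\ref{equ.form}) for
$(V_f,F_f,\rho_f)$; the finiteness of its rank will be seen in a moment.
No PL structure on $U$ enters into $s(f)$. So it suffices to prove
\begin{equation}\label{equ.local}
s(f)=\sigma(B;F)\cdot\langle f^*u,L_i(X)|_U\rangle .
\end{equation}

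We first show that $s$ is invariant under admissible homotopies. Give $S^i$
a round metric, and let $\epsilon>0$ be the distance from $B\times[-1,1]$ to
the complement of $B\times(-2,2)$. Let $f'$ be an admissible PL map at
uniform distance less than $\epsilon$ from $f$. Choose a generic fiber
$Z=f'^{-1}(B\times t)$ of $\rho_{f'}$ with $|t|<1$. The hypersurface
$B\times t$ divides $S^i$ into closed sides $S_\pm\supset B\times\{\pm2\}$.
Put $V_\pm=V_f\cap f'^{-1}(S_\pm)$, and consider the shortest geodesic from
$f(x)$ to $f'(x)$.
\begin{itemize}
\item If $x\in Z$, it stays in $B\times(-2,2)$. Hence $Z\subset V_f$, and
the coefficient systems $F_f|_Z$ and $F_{f'}|_Z$ are isomorphic.
\item If $x\in V_f$ and $|\rho_f(x)|\geq2$, it misses $B\times t$. Hence
$\rho_f<2$ on $V_-$ and $\rho_f>-2$ on $V_+$.
\end{itemize}
Thus $Z$ is a cross-section for $\rho_f$. By Lemma \ref{lem.novikov}, $s(f)$
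is defined and equals $\sigma(Z;F_{f'})$. The same $f'$ and $Z$ serve for
all admissible maps sufficiently close to $f$. So $s$ is locally constant in
the uniform metric, and hence homotopy invariant.

In proving (\ref{equ.local}), we may now assume that $f$ is simplicial on
$X$, with $f^{-1}(\Delta)=W\times\Delta$ over an open $i$-simplex $\Delta$.
Let $\kappa:S^i\to S^i$ map $\Delta$ onto $S^i-\{\infty\}$ by an orientation
preserving homeomorphism, and everything else to $\infty$. It is homotopic
to the identity relative to $\infty$. We have
$V_{\kappa f}\cong W\times B\times\real$, with $\kappa f$ the projection to
$B\times\real$. By Lemma \ref{lem.novikov} and the K\"unneth theorem,
\[ s(f)=s(\kappa f)=\sigma(W\times B;\pro_B^*F)=\sigma(B;F)\,\sigma(W). \]
In view of (\ref{equ.thom}), this is (\ref{equ.local}).
\end{proof}


\section{Gysin Restriction of the $L$-Class}
\label{sec.nns}

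\begin{defn}\label{def.nns}
An inclusion $g:Y\hookrightarrow X$ of closed Witt spaces is
\emph{oriented normally nonsingular}, with normal bundle $\nu$, if $\nu$ is
an oriented real vector bundle $\pi:E\to Y$ and $g$ extends from the zero
section to an orientation preserving open topological embedding
$E\hookrightarrow X$.
\end{defn}

The definition in \cite{banagl} also asks that the tube respect a
stratification. We will not need this. Let $c$ be the rank of $\nu$ and
$u_\nu$ its Thom class. The Thom isomorphism is
\[ \Phi_\nu:H^\BM_*(E)=H_*(E,E-Y)\longrightarrow H_{*-c}(Y),\qquad
   \Phi_\nu(z)=\pi_*(u_\nu\cap z), \]
and the \emph{Gysin map} is $g^!x=\Phi_\nu(x|_E)$. All normal bundles below
have even rank, so that no signs arise. For $b\in H^*(X)$ we have
$b|_E=\pi^*g^*b$, and therefore
\begin{equation}\label{equ.cap}
g^!(b\cap x)=g^*b\cap g^!x.
\end{equation}
We first treat graphs, and then show that they account stably for every
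normal bundle.

\begin{lemma}\label{lem.graph}
Let $f:Y\to M$ be a continuous map from a closed Witt space to a closed
oriented smooth manifold of even dimension $m$. Then
$\Gamma=(\id,f):Y\hookrightarrow Y\times M$ is oriented normally nonsingular
with normal bundle $f^*TM$, and
\[ \Gamma^!L_*(Y\times M)=f^*L^*(TM)\cap L_*(Y). \]
\end{lemma}
\begin{proof}
Choose a Riemannian metric on $M$ and a number $\epsilon>0$ smaller than its
injectivity radius. A tube is given by
\[ f^*TM\longrightarrow Y\times M,\qquad
   (y,v)\mapsto\Big(y,\ \exp_{f(y)}\frac{\epsilon v}{1+|v|}\Big). \]
It commutes with the projections to $Y$. Hence
$\Gamma^!z=\pro_{Y*}(\theta\cap z)$, where $\theta\in H^m(Y\times M)$ is the
image of the Thom class. For $z=x\times[M]$, only the K\"unneth component of
$\theta$ in $H^0(Y)\otimes H^m(M)$ contributes. Since $\theta$ evaluates to
$1$ on every slice $\{y\}\times M$, we get $\Gamma^!(x\times[M])=x$.
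By (\ref{equ.product}),
\[ L_*(Y\times M)=\pro_M^*L^*(TM)\cap(L_*(Y)\times[M]). \]
Now apply (\ref{equ.cap}), noting that $\pro_M\circ\Gamma=f$.
\end{proof}

\begin{lemma}\label{lem.realize}
Let $\nu$ be an oriented vector bundle over a compact polyhedron $Y$. There
exist an even integer $k>0$, a closed oriented smooth manifold $M$ and a map
$f:Y\to M$ such that $f^*TM\cong\nu\oplus\real^k$ as oriented bundles.
\end{lemma}
\begin{proof}
Write $\nu=\phi^*\gamma$, where $\gamma$ is the tautological bundle over a
finite-dimensional Grassmannian $G$ of oriented planes. Embed $G$ in
$\real^k$, $k$ even, with normal bundle $\eta$, and let $M$ be the unit
sphere bundle of $\gamma\oplus\eta\oplus\real$. Then $TM\oplus\real$ is the
pullback of
$TG\oplus\gamma\oplus\eta\oplus\real\cong\gamma\oplus\real^k\oplus\real$,
which orients $M$. Along the section $e=(0,0,1):G\to M$, the normal line of
$M$ is the last summand, so $e^*TM\cong\gamma\oplus\real^k$.
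Take $f=e\circ\phi$.
\end{proof}

\begin{thm}\label{thm.lgysin}
Suppose that $g:Y\hookrightarrow X$ is an oriented normally nonsingular
inclusion of closed Witt spaces, of even codimension and with normal bundle
$\nu$. Then
\[ g^!L_*(X)=L^*(\nu)\cap L_*(Y). \]
\end{thm}
\begin{proof}
Choose $k$ and $f:Y\to M$ as in Lemma \ref{lem.realize}. The total space
$U=E\times\real^k$ of $\nu\oplus\real^k\cong f^*TM$ is open in
$X\times S^k$. By Lemma \ref{lem.graph}, it is also open in $Y\times M$, as
the tube of the graph $\Gamma$. Both embeddings preserve orientations.
So (\ref{equ.product}) and Proposition \ref{prop.local} give
\[ L_*(X)|_E\times[\real^k]=L_*(X\times S^k)|_U=L_*(Y\times M)|_U. \]
Apply $\Phi_{\nu\oplus\real^k}$. The left hand side becomes
$\Phi_\nu(L_*(X)|_E)=g^!L_*(X)$. By Lemma \ref{lem.graph}, the right hand
side becomes
\[ \Gamma^!L_*(Y\times M)=f^*L^*(TM)\cap L_*(Y)=L^*(\nu)\cap L_*(Y).
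   \qedhere \]
\end{proof}

\begin{remark}
The proof in \cite{banagl} treats the tube as a PL bundle triangulating
$\nu$. If one assumes this, then Section \ref{sec.open} can be omitted.
Indeed, take $f$ to be PL. The neighborhoods of $Y$ in $X\times S^k$ and in
$Y\times M$ are then PL microbundles triangulating the same vector bundle,
and so are isomorphic. For a PL homeomorphism, Proposition \ref{prop.local}
follows directly from (\ref{equ.thom}) and (\ref{equ.stab}), since the two
spaces have the same generic fibers.
\end{remark}


\section{The Intersection Hirzebruch Class}
\label{sec.hodge}

Varieties are complex and reduced, and may be reducible. We use Saito's
mixed Hodge modules \cite{saito}, with the faithful exact functor $\qrat$ to
perverse sheaves. For $V$ of pure dimension $n$, the module $IC^H_V$ is the
intermediate extension of $\rat^H[n]$ from the smooth locus, and
$\qrat IC^H_V=P_V[n]$. It can be recognized as follows.

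\begin{lemma}\label{lem.recognize}
Let $\Ma\in D^bMHM(V)$ restrict to $\rat^H[n]$ on the smooth locus of $V$.
If $\qrat\Ma$ is isomorphic to $P_V[n]$ locally in the complex topology,
then $\Ma\cong IC^H_V$.
\end{lemma}
\begin{proof}
The complex $\qrat\Ma$ is perverse and has no nonzero subobject or quotient
supported on the singular locus, since these are conditions on stalks and
costalks. As $\qrat$ is faithful and exact, $\Ma$ is a single mixed Hodge
module with the same property. This property characterizes the intermediate
extension.
\end{proof}

Let $MHC_y$ be the motivic Hodge Chern class transformation and $\tau_*$ the
Todd class transformation of Baum, Fulton and MacPherson. The class
$MHT_{y*}[\Ma]$ of \cite{bsy} is obtained from $\tau_*MHC_y[\Ma]$ by
dividing the component of complex dimension $k$ by $(1+y)^k$, and
\[ IT_{y*}(V)=(-1)^n\,MHT_{y*}[IC^H_V]. \]
We regard these classes as elements of the Chow groups
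$A_*(V)\otimes\rat[y^{\pm1},(1+y)^{-1}]$. The cycle map commutes with Gysin
maps and Chern classes \cite[Chapter 19]{fulton}, so our formulae imply
those in Borel-Moore homology. For a vector bundle $N$ with Chern roots
$a_j$, put
\[ T^*_y(N)=\prod_j\frac{\widetilde{Q}_y((1+y)a_j)}{1+y},\qquad
   \widetilde{Q}_y(a)=\frac{a(1+ye^{-a})}{1-e^{-a}}. \]
Then $T^*_y=1$ on trivial bundles, and
$T^*_1(N)=\prod a_j/\tanh a_j=L^*(N)$.

Like \cite{banagl}, we use two general theorems of Sch\"urmann, valid for
every mixed Hodge module $\Ma$ on $V$.
\begin{enumerate}
\item[(H1)] If $f:V'\to V$ is smooth with relative tangent bundle $T_f$,
then
\[ MHC_y[f^*\Ma]=\lambda_y(T_f^*)\cap f^*MHC_y[\Ma], \]
where $\lambda_y=\sum_j y^j\Lambda^j$ \cite[Cor. 5.11]{schmsri}.
\item[(H2)] If the zero scheme $\iota:D\hookrightarrow V$ of a function
$p:V\to\cplx$ is a Cartier divisor, then
\[ \iota^!MHT_{y*}[\Ma]=-MHT_{y*}[\psi^H_p\Ma] \]
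(\cite[Cor. 1.1]{schspec}; see also \cite[Thm. 1.5]{cmss} and \cite{mss}).
Here $\psi^H_p$ is the nearby cycle functor for mixed Hodge modules, with
$\qrat\psi^H_p=\psi_p[-1]\qrat$.
\end{enumerate}
The following consequence of (H1) is well known.

\begin{lemma}\label{lem.smooth}
If $V$ is pure-dimensional and $f:V'\to V$ is smooth of relative dimension
$r$, then $IT_{y*}(V')=T^*_y(T_f)\cap f^*IT_{y*}(V)$.
\end{lemma}
\begin{proof}
Locally in the complex topology, $f$ is a projection with fiber a ball.
So $f^*IC^H_V[r]\cong IC^H_{V'}$ by (I1) and Lemma \ref{lem.recognize}.
The Verdier-Riemann-Roch formula
$\tau_*(\xi\cap f^*\alpha)=\ch(\xi)\td(T_f)\cap f^*\tau_*\alpha$
(\cite{verdier}, \cite[Section 18.3]{fulton}) turns (H1) into
\[ \tau_*MHC_y[f^*\Ma]
   =\prod_{j=1}^r\widetilde{Q}_y(a_j)\cap f^*\tau_*MHC_y[\Ma], \]
where the $a_j$ are the Chern roots of $T_f$. A term of degree $d$ in the
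$a_j$ raises dimensions by $r-d$, so passing to $MHT_{y*}$ multiplies it by
$(1+y)^{d-r}$. This changes the product into $T^*_y(T_f)$.
Take $\Ma=IC^H_V$.
\end{proof}


\section{Gysin Restriction of the Intersection Hirzebruch Class}
\label{sec.hodgenns}

Call a divisor $D\subset V$ \emph{locally flat} if every point of $D$ has an
open neighborhood $O\subset D$, in the complex topology, whose inclusion
extends to an open topological embedding $O\times\cplx\hookrightarrow V$
meeting $D$ exactly in $O\times0$. The second coordinate of such a chart is
not required to be related to an equation of $D$.

\begin{prop}\label{prop.nearby}
Let $V$ be a variety of pure dimension $n+1$. Let $p:V\to\cplx$ be a
function whose zero scheme $D$ is a reduced, locally flat Cartier divisor.
Then $\psi^H_pIC^H_V\cong IC^H_D$.
\end{prop}
\begin{proof}
At a smooth point of the Cartier divisor $D$, the variety $V$ is smooth and
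$p$ is a local coordinate. Hence $\psi^H_pIC^H_V$ restricts to $\rat^H[n]$
on the smooth locus of $D$. Its underlying complex is $\psi_pP_V[n]$, and
$P_V|_D$ is locally isomorphic to $P_D$ by (I1). By Lemma
\ref{lem.recognize}, it thus suffices to show that the natural map
\[ P_V|_D\longrightarrow\psi_pP_V=(Rq_*q^*P_V)|_D \]
is an isomorphism. Here $q$ is the projection to $V$ of
$\{(z,w)\in V\times\cplx \mid p(z)=e^w\}$.

A point of $D$ has a basis of neighborhoods $\Omega=O\times\Delta$, where
$O\subset D$ is contractible and $\Delta$ is a disc about $0$. Put
$\Delta^*=\Delta-\{0\}$. Then $q^{-1}(\Omega)$ is the infinite cyclic cover
of $\Omega-D=O\times\Delta^*$ determined by
\[ p_*:\intg=\pi_1(O\times\Delta^*)\longrightarrow\pi_1(\cplx^*)=\intg. \]
Since $D$ is reduced, $O$ contains a smooth point of $D$. Near that point,
there is a loop on which $p$ has winding number one. So $p_*$ is onto, hence
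bijective, and $q^{-1}(\Omega)$ is the universal cover
$O\times\widetilde{\Delta^*}$. By (I1), $P_V|_\Omega$ is pulled back from
$P_O$. As $\Delta$ and $\widetilde{\Delta^*}$ are both homeomorphic to
$\real^2$, pullback identifies both sides of
\[ \mathbb{H}^*(\Omega;P_V)\longrightarrow
   \mathbb{H}^*(q^{-1}(\Omega);q^*P_V) \]
with $\mathbb{H}^*(O;P_O)$. This map is therefore an isomorphism, and so is
its colimit over $\Omega$, the map on stalks.
\end{proof}

Let $g:Y\hookrightarrow X$ be a closed regular embedding of pure-dimensional
varieties, with normal bundle $\pi:N\to Y$. The deformation to the normal
bundle \cite[Chapter 5]{fulton} is the variety
\[ Z^\circ=\Bl_{Y\times0}(X\times\cplx)-\Bl_YX \]
with its projection $p:Z^\circ\to\cplx$. The zero scheme of $p$ is the
reduced Cartier divisor $\iota:N\hookrightarrow Z^\circ$. It is the part of
the exceptional divisor $\mathbb{P}(N\oplus1)$ that lies in $Z^\circ$, and
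its complement is $X\times\cplx^*$. By the construction of the Gysin map
(\cite{verdier}, \cite[Sections 5.2 and 6.2]{fulton}),
\begin{equation}\label{equ.alggysin}
\pi^*g^!\alpha=\iota^!\widetilde{\alpha}
\end{equation}
whenever $\alpha\in A_*(X)$ and $\widetilde{\alpha}\in A_*(Z^\circ)$
restricts to $\pro_X^*\alpha$ on $X\times\cplx^*$. The choice of
$\widetilde{\alpha}$ is immaterial because $\iota^!\iota_*=0$.

In \cite{banagl}, the embedding $g$ is called \emph{upwardly normally
nonsingular} if it satisfies two conditions:
\begin{enumerate}
\item[(a)] It is topologically normally nonsingular, compatibly with
algebraic stratifications, and its topological normal bundle $\nu$ is
isomorphic to the bundle underlying $N$.
\item[(b)] The inclusion
$\mathbb{P}(N\oplus1)\subset\Bl_{Y\times0}(X\times\cplx)$ is topologically
normally nonsingular.
\end{enumerate}
The tube in (b) has real rank two, and its local trivializations at points
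of $N$ can be shrunk so as to lie in the open set $Z^\circ$. Thus (b)
implies that $N$ is locally flat in $Z^\circ$.

\begin{thm}\label{thm.itgysin}
Suppose that $g:Y\hookrightarrow X$ is a closed regular embedding of
pure-dimensional varieties whose normal bundle $N$ is locally flat in
$Z^\circ$. Then
\[ g^!IT_{y*}(X)=T^*_y(N)\cap IT_{y*}(Y). \]
In particular, if $g$ is upwardly normally nonsingular, with topological
normal bundle $\nu$, then
\[ g^!IT_{1*}(X)=L^*(N)\cap IT_{1*}(Y)=L^*(\nu)\cap IT_{1*}(Y). \]
\end{thm}
\begin{proof}
Apply Lemma \ref{lem.smooth} to the inclusion
$X\times\cplx^*\subset Z^\circ$ and to the projection
$X\times\cplx^*\to X$. It shows that $IT_{y*}(Z^\circ)$ restricts to
$\pro_X^*IT_{y*}(X)$. Therefore
\[ \pi^*g^!IT_{y*}(X)=\iota^!IT_{y*}(Z^\circ)=IT_{y*}(N)
   =\pi^*\big(T^*_y(N)\cap IT_{y*}(Y)\big). \]
The first equality is (\ref{equ.alggysin}). The second follows from (H2) and
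Proposition \ref{prop.nearby}; the sign in (H2) is absorbed by
$\dim Z^\circ=\dim N+1$. The third is Lemma \ref{lem.smooth} for $\pi$,
whose relative tangent bundle is $\pi^*N$. Since $\pi^*$ is an isomorphism,
the first formula follows. For the second, set $y=1$ and use (a).
\end{proof}


\end{document}
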